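\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\spe}{\mathrm{sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Unbounded multiplicities for Artin twists]{Unbounded multiplicities in Mordell--Weil and Selmer groups for Artin twists with fixed ramification}
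\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve with complex multiplication over a number field. We show that there is a finite set of primes $S$ such that the irreducible Artin representations unramified outside $S$ occur with unbounded multiplicity in the Mordell--Weil group of $E$, and hence in its $p^\infty$-Selmer group for every $p$. For $y^2=x^3-x$ over $\Q$ one can take $S=\{2\}$, and for $S=\{2,5\}$ the multiplicity of $\sigma$ exceeds $(\dim\sigma)^{1/6-\epsilon}$ infinitely often. For an arbitrary non-zero abelian variety and a given $r$, we find a finite set $S$ such that infinitely many irreducible Artin representations unramified outside $S$ have multiplicity at least $r$.
\end{abstract}

\maketitle

\section*{Introduction}

This article is about the size of the multiplicity of an irreducible Artin representation in the Mordell--Weil and Selmer groups of a fixed elliptic curve, when the representation may ramify only at a fixed finite set of primes.

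Let $A$ be an abelian variety over a number field $k$, let $F/k$ be a finite Galois extension and let $\sigma$ be an irreducible representation of $\Gal(F/k)$. Write $m(A/k,\sigma)$ for the multiplicity of $\sigma$ in $A(F)\otimes\C$. For a prime $p$, write $s_p(A/k,\sigma)$ for its multiplicity in $S_p(A/F)^\vee\otimes\overline{\Q}_p$, where $S_p(A/F)^\vee$ is the Pontryagin dual of the $p^\infty$-Selmer group. Since $A(F)\otimes\Q$ is self-dual, Kummer theory gives
\begin{equation}\label{selmer}
s_p(A/k,\sigma)\geq m(A/k,\sigma).
\end{equation}
Both numbers are conjectured to equal $\mathrm{ord}_{s=1}L(A/k,\sigma,s)$.

For an elliptic curve $E$ and a self-dual $\sigma$, the twisted $p$-parity conjecture says that the root number gives $s_p(E/k,\sigma)$ modulo $2$. Many cases are proved in \cite{DD}, and Jha, Mandal and Shekhar \cite{JMS} transfer it between congruent curves. To recover the multiplicity from its parity, one needs to know that it is as small as the root number allows. This minimalist behaviour (see \cite[Lecture 5]{Ro3}) is a theorem in the two classical families with fixed ramification. Let $E$ be defined over $\Q$ and let $S$ be a finite set of primes of good reduction. By Rohrlich \cite{Ro2} and Kato \cite{Ka}, only finitely many Dirichlet characters unramified outside $S$ occur in $E(\overline{\Q})\otimes\C$. If $E$ has complex multiplication, then all but finitely many of its anticyclotomic twists unramified outside $S$ have analytic rank $0$ or $1$, as dictated by the root number \cite{Ro1}.

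It is natural to ask what remains of this for the family of \emph{all} irreducible $\sigma$ unramified outside $S$. Is the multiplicity at most $1$ with finitely many exceptions? Is it at least bounded? We show that the first question has a negative answer for every curve, once $S$ is large enough. Our main theorem says that the second has a negative answer for every curve with complex multiplication.

\begin{theorem}[Theorem \ref{main}, Example \ref{ex32}]\label{introA}
Let $E$ be an elliptic curve over a number field $k$, with complex multiplication over $\kb$. There is a finite set of primes $S$ with the following property. For every $r$, there are infinitely many irreducible Artin representations $\sigma$ of $G_k$, unramified outside $S$, such that
\[
s_p(E/k,\sigma)\geq m(E/k,\sigma)\geq r\qquad\text{for all primes } p.
\]
For $E:y^2=x^3-x$ over $\Q$, one can take $S=\{2\}$ and require the image of $\sigma$ to be a $2$-group.
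\end{theorem}

If one more prime is allowed to ramify, we obtain a rate of growth.

\begin{theorem}[Theorem \ref{power}]\label{introB}
Let $E$ be the curve $y^2=x^3-x$. There are a constant $c>0$ and infinitely many irreducible Artin representations $\sigma$ of $G_\Q$, unramified outside $\{2,5\}$ and with image a $2$-group, such that
\[
c\,\frac{(\dim\sigma)^{1/6}}{\log\dim\sigma}\ \leq\ m(E/\Q,\sigma)\ \leq\ 6\dim\sigma .
\]
\end{theorem}

Without complex multiplication, we prove the statement of Theorem \ref{introA} with $S$ depending on $r$.

\begin{theorem}[Theorem \ref{general}]\label{introC}
Let $A$ be a non-zero abelian variety over a number field $k$ and let $r\geq1$. There is a finite set of primes $S$ such that infinitely many irreducible Artin representations $\sigma$ of $G_k$, unramified outside $S$, satisfy $m(A/k,\sigma)\geq r$.
\end{theorem}

These results are unconditional, and the multiplicities come from actual points. We do not prove the corresponding statements for orders of vanishing (see Remark \ref{Lfun}), and we do not control whether $\sigma$ is self-dual. Two cases of the boundedness question are left open: that of a curve without complex multiplication, and that in which all the $\sigma$ factor through one $p$-adic Lie extension, as in \cite{CFKS}.

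We now describe the proof of Theorem \ref{introA}. For a fixed $M_0$ and $N$ a power of $2$, the theta series of ring class characters give $\gg N$ independent maps $X_0(M_0N^2)\to E$, all defined over $L=k(E[N])$. We evaluate them at the points lying above an auxiliary elliptic curve $B$. The permutation representation on these points has only $O(\log N)$ irreducible constituents, so one constituent has multiplicity $\gg N/\log N$. But this multiplicity is taken over a field containing $L$, and in general it is lost on returning to $k$, because the induced representation breaks into many pieces. The main idea is to choose $B$ so that its places of bad reduction record a basis of $E[N]$. Then $B$ has very few symmetries, and the number of pieces stays bounded. All of this is done over $k(t)$, with covers that are \'etale over $\PP^1\setminus\{0,1,\infty\}$ away from a set $S$ independent of $N$. Finally we specialize $t$ to a root of unity of $2$-power order, which introduces no new ramified prime.

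Several ingredients come from earlier work. The use of non-CM points of modular curves to produce Mordell--Weil growth is due to Harris \cite{Ha}. His construction, like the parity arguments of \cite{MR} and \cite{CFKS}, makes the rank grow by exhibiting more and more different representations, whereas we need many copies of a single one. When ramification is unrestricted, representations can be realized in Mordell--Weil groups by Hilbert's irreducibility theorem; see Im and Larsen \cite{IL}. Bisatt and Dokchitser \cite{BD} observe that $m(A/k,\sigma)$ is divisible by the Schur index of $\sigma$, which gives a large multiplicity only if $\sigma$ is known to occur. Specializing three-point covers at solutions of the $S$-unit equation is a known source of number fields with little ramification \cite{Rob}, and our curve $B$ is suggested by the cross-ratio units of Anderson and Ihara \cite{AI}. The specialization step combines N\'eron's argument with the irreducibility theorem of Dvornicich and Zannier \cite{DZ}.

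The article is organized as follows. Section \ref{setup} contains the facts on induction and specialization that are used throughout. In section \ref{geom} we construct representations of large multiplicity over $k(t)$; the outcome is Theorem \ref{geometric}. In section \ref{number} we pass to number fields, proving Theorem \ref{introA} in subsection \ref{mainsub} and Theorem \ref{introB} in subsection \ref{examples}. Section \ref{abvar} treats arbitrary abelian varieties.

\medskip
\noindent{\bf Notation:} $G_F$ is the absolute Galois group of a field $F$. Representations of Galois groups are complex with finite image, unless they are said to be $2$-adic. We fix embeddings of $\overline{\Q}$ into $\C$ and into each $\overline{\Q}_p$. The length of a representation is the number of its irreducible constituents, counted with multiplicity. The letter $S$ denotes a finite set of rational primes, and ``unramified outside $S$'' imposes no condition at the infinite places. We write $k^c$ for the field obtained from $k$ by adjoining all roots of unity, and $i=\sqrt{-1}$.

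\section{The algebraic set up}\label{setup}

Let $A$ be an abelian variety over a number field $k$. Fix an algebraic closure $\Omega$ of $k(t)$, containing $\kb$. For a finite extension $F$ of $k$, or $\cF$ of $k(t)$, and a representation $\rho$ of its absolute Galois group, put
\[
m(A/F,\rho)=\dim\Hom_{G_F}\big(\rho,A(\kb)\otimes\C\big),\qquad
m(A/\cF,\rho)=\dim\Hom_{G_\cF}\big(\rho,(A(\Omega)/A(\kb))\otimes\C\big).
\]
Thus constant points are ignored over function fields. If $\cL/k(t)$ is finite and $J$ is the Jacobian of the curve with function field $\cL\kb$, then $A(\cL\kb)/A(\kb)=\Hom_{\kb}(J,A)$. This group is finitely generated, and so is $A(\cL)$. Hence all the multiplicities are finite.

\begin{lemma}\label{induce}
Let $F'/F$ be a finite extension, where $F$ is finite over $k$ or over $k(t)$, and let $F''$ be its Galois closure. Let $\rho$ be an irreducible representation of $G_{F'}$ and let $\theta$ be an irreducible constituent of $\rho|_{G_{F''}}$. Let $h$ be the number of cosets $g\in G_F/G_{F'}$ such that $\theta$ occurs in ${}^g\rho|_{G_{F''}}$. Then $\Ind_{G_{F'}}^{G_F}\rho$ has length at most $h$, and it has an irreducible constituent $\sigma$ with
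\[
m(A/F,\sigma)\geq m(A/F',\rho)/h,\qquad \dim\sigma\geq\dim\rho .
\]
We always have $h\leq[F':F]$. If $F'/F$ is Galois, then $h$ is the order of the stabilizer of $\rho$ in $\Gal(F'/F)$.
\end{lemma}

\begin{proof}
By Clifford's theorem, all the irreducible constituents of $\rho|_{G_{F''}}$ have the same multiplicity $e$. So $\theta$ has multiplicity $he$ in $\Ind\rho|_{G_{F''}}=\bigoplus_g{}^g\rho|_{G_{F''}}$. Each irreducible constituent $\sigma$ of $\Ind\rho$ contains $\rho$ on restriction to $G_{F'}$, and therefore contains $\theta$ at least $e$ times. This bounds the length and gives $\dim\sigma\geq\dim\rho$. By Frobenius reciprocity $m(A/F,\Ind\rho)=m(A/F',\rho)$, which gives the bound on the multiplicity. The last two assertions are clear.
\end{proof}

Put $R_S=\cO_k[1/S][t,1/t,1/(1-t)]$.

\begin{definition}
A finite extension $\cF/k(t)$ is \emph{$S$-good} if the integral closure of $R_S$ in $\cF$ is \'etale over $R_S$. A representation of $G_\cF$ is $S$-good if the fixed field of its kernel is $S$-good.
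\end{definition}

Subfields, composita and Galois closures of $S$-good extensions are $S$-good. So the property passes to induced representations and to constituents. Any finite extension of $k(t)$ that is unramified outside $t=0,1,\infty$ is $S$-good for some $S$.

\medskip
\noindent{\bf Specialization.} Let $\cM/k(t)$ be a finite Galois extension and let $Y$ be the regular projective curve over $k$ with function field $\cM$. Let $t_0\in\kb$ be a point over which $Y\to\PP^1$ is \'etale, and choose $y\in Y(\kb)$ above $t_0$. There is a homomorphism
\[
\delta:G_{k(t_0)}\longrightarrow\Gal(\cM/k(t))
\]
characterized by $g(f(y))=(\delta(g)f)(y)$ for all $f\in\cM$ regular above $t_0$. We denote its image by $D_{t_0}$. Evaluation at $y$ is a homomorphism $\spe:A(\cM)\to A(\kb)$. It is injective on torsion points, and
\begin{equation}\label{equivariant}
g\cdot\spe(P)=\spe(\delta(g)P)\qquad(g\in G_{k(t_0)},\ P\in A(\cM)).
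\end{equation}
For a representation $\sigma$ of $\Gal(\cM/k(t))$, put $\sigma_{t_0}=\sigma\circ\delta$. This is the stalk at $t_0$ of the local system attached to $\sigma$, so up to isomorphism it does not depend on $\cM$ or $y$. If $\sigma$ is $S$-good and $t_0,1-t_0$ are $S$-units, then $t_0$ is a point of $\mathrm{Spec}\,R_S$ with values in $\cO_{k(t_0)}[1/S]$. In that case $\sigma_{t_0}$ is unramified outside $S$.

The next lemma is a form of N\'eron's specialization argument \cite[\S11.1]{Se}.

\begin{lemma}\label{neron}
Let $k(t)\subset\cL\subset\cM$, let $\Lambda$ be a subgroup of $A(\cL)$ and let $q$ be a prime. Assume that $q^{-1}\Lambda=\{P\in A(\Omega):qP\in\Lambda\}$ is contained in $A(\cM)$. Assume also that every point of $q^{-1}\Lambda$ fixed by $D_{t_0}\cap\Gal(\cM/\cL)$ lies in $\Lambda$. Then $\spe$ is injective on $\Lambda$.
\end{lemma}

\begin{proof}
The group $\Lambda_0=\Lambda\cap\ker(\spe)$ is finitely generated and torsion free, so it is enough to show that $\Lambda_0=q\Lambda_0$. Let $P\in\Lambda_0$. As $\spe$ maps $A[q]$ bijectively to $A[q]$, there is a point $P'$ with $qP'=P$ and $\spe(P')=0$. For $\gamma\in D_{t_0}\cap\Gal(\cM/\cL)$, the point $\gamma P'-P'$ is $q$-torsion and specializes to $0$ by \eqref{equivariant}. Hence $\gamma P'=P'$. By assumption $P'\in\Lambda$, and so $P'\in\Lambda_0$.
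\end{proof}

\section{Large multiplicities over the function field}\label{geom}

Let $K$ be an imaginary quadratic field, with discriminant $d_K$ and quadratic character $\varepsilon_K$. Fix a Hecke character $\psi$ of $K$ of infinity type $(1,0)$ and conductor $\mathfrak f$, such that $\psi((a))=\varepsilon_K(a)a$ for integers $a$ prime to $d_K\mathfrak f$. Such a character exists. Indeed, the characters $\varepsilon_K$ of $\mathbb A_\Q^\times$ and $z/|z|$ of $\C^\times$ agree on $\mathbb R^\times$. So they define a character of a closed subgroup of the id\`ele class group of $K$, and this extends to the whole group.

Put $M_0=|d_K|\,\mathrm N\mathfrak f$. Let $\psi_2$ be the $2$-adic character of $G_K$ attached to $\psi$, and let $\psi_2'$ be its conjugate under $\Gal(K/\Q)$. In this section $E$ is an elliptic curve over $k$, subject to the following hypothesis.

\medskip
\noindent Hypothesis {\bf (H)}:
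\begin{enumerate}
\item[(H1)] $K(i)\subset k$, $\mathrm{End}_k(E)=\cO_K$, and $V_2E\otimes\overline{\Q}_2\cong\psi_2\oplus\psi_2'$ as $G_k$-modules.
\item[(H2)] $S$ contains the primes dividing $2M_0$, and $E$ has an equation $y^2=(x-e_1)(x-e_2)(x-e_3)$ in which the $e_j$ lie in $\cO_k[1/S]$ and their differences are $S$-units.
\item[(H3)] $t$ is a non-constant function on $E$ such that $k(E)/k(t)$ is $S$-good and $x$ is integral over $R_S$.
\end{enumerate}

\begin{lemma}\label{arrange}
Let $E_0$ be an elliptic curve over a number field, with complex multiplication by an order of $K$. Over a suitable finite extension $k$ of that field, $E_0$ is isogenous to a curve $E$ satisfying {\bf (H)} for some $S$ and $t$.
\end{lemma}

\begin{proof}
After a finite extension and an isogeny, we have $K(i)\subset k$, $\mathrm{End}_k(E)=\cO_K$ and $E[2]\subset E(k)$. The Hecke character of $E/k$ has the same infinity type as $\psi\circ\mathrm N_{k/K}$. Their ratio has finite order, so a further finite extension gives (H1). By Belyi's theorem \cite{Be}, after enlarging $k$ again, there is a map $t:E\to\PP^1$ that is unramified outside $\{0,1,\infty\}$ and sends the origin into $\{0,1,\infty\}$. Then $x$ is integral over $k[t,1/t,1/(1-t)]$. So (H2) and (H3) hold for every sufficiently large $S$.
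\end{proof}

For the rest of this section, $N\geq4$ is a power of $2$ and
\[
M=M_0N^2=M_12^n\quad(M_1\text{ odd}),\qquad L=k(E[N]).
\]
Note that $M_1$ does not depend on $N$ and that $n=O(\log N)$. All implied constants are independent of $N$.

\subsection{CM factors of modular Jacobians}

\begin{prop}\label{manymaps}
The group $\Phi=\Hom_L(J_0(M),E)$ has rank at least $N/3$.
\end{prop}

\begin{proof}
Let $H_N$ be the ring class field of $K$ of conductor $N$. Its degree $h_N$ over $K$ is at least $N/6$, by the class number formula for orders \cite[Theorem 7.24]{Cox}. It lies in the ray class field modulo $N$, and hence in $L$ \cite[Theorem 11.39]{Cox}.

Let $\chi$ be a character of $\Gal(H_N/K)$. The conductor of $\psi\chi$ divides $N\mathfrak f$, and $\chi((a))=1$ for odd integers $a$. By the theorem of Hecke and Shimura \cite[\S3]{Ri1}, the theta series of the primitive character attached to $\psi\chi$ is therefore a newform of weight $2$, with trivial character and level dividing $M$. So its $2$-adic representation $\Ind_{G_K}^{G_\Q}(\psi_2\chi)$ is a direct summand of $V_2J_0(M)\otimes\overline{\Q}_2$.

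Since $\psi_2/\psi_2'$ has infinite order, these $h_N$ representations are irreducible and pairwise non-isomorphic. By (H1), each of them restricts to $V_2E\otimes\overline{\Q}_2$ on $G_L$. Hence $\Hom_{G_L}(V_2J_0(M),V_2E)$ has dimension at least $2h_N$. This space is $\Phi\otimes\Q_2$, by Faltings' theorem \cite{Fa}.
\end{proof}

\subsection{The auxiliary elliptic curve}

Let $\cF_0=k(E)\subset\Omega$ and let $Q\in E(\cF_0)$ be the generic point. Choose $P\in E(\Omega)$ with $NP=Q$, and put $\cF=L(P)$. Then $\cF$ is the function field of $E$ over $L$, with generic point $P$. The extension $\cF/\cF_0$ is Galois. Its degree is $N^2[L:k]\leq N^4$, because $\Gal(L/k)$ embeds in $(\cO_K/N)^\times$.

For $T\in E[N]$, let $v_T$ be the place of $\cF/L$ at which $P$ reduces to $T$. Fix a basis $T_1,T_2$ of $E[N]$ and put
\[
\Sigma=\{O,\pm T_1,\pm T_2\}.
\]
This set has five elements, as $N\geq 4$. Define an elliptic curve $B$ over $\cF$ by
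\begin{equation}\label{B}
B:\quad Y^2=\big(X-x(P)\big)\big(X-x(T_1)\big)\big(X-x(T_2)\big).
\end{equation}

\begin{lemma}\label{good}
The extension $\cF(B[M])/k(t)$ is $S$-good.
\end{lemma}

\begin{proof}
By (H2), $E$ extends to an elliptic curve over $\cO_k[1/S]$, on which multiplication by $N$ is finite \'etale. By (H3), the coordinates of $Q$ lie in the integral closure of $R_S$ in $\cF_0$. So $Q$ is a section over that ring which nowhere meets the zero section. It follows that $\cF$ is $S$-good.

Let $R$ be the integral closure of $R_S$ in $\cF$. At every geometric point of $\mathrm{Spec}\,R$, the sections $T_1,T_2$ form a basis of the $N$-torsion, while $NP=Q\neq O$. Hence $x(P),x(T_1),x(T_2)$ lie in $R$ and their differences are units. Thus \eqref{B} is an elliptic curve over $R$. Its $M$-torsion is \'etale, since $M$ is invertible in $R$.
\end{proof}

\begin{lemma}\label{symmetry}
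At most $60$ elements of $\Gal(\cF/\cF_0)$ preserve the set of places $\{v_T:T\in\Sigma\}$.
\end{lemma}

\begin{proof}
For $g\in\Gal(\cF/\cF_0)$, write $gP=P+T_g$ with $T_g\in E[N]$. The point $P-T$ reduces to $O$ at $v_T$, so $P+T_g-gT$ reduces to $O$ at $gv_T$. Therefore $gv_T=v_{gT-T_g}$. The three places $gv_O,gv_{T_1},gv_{T_2}$ thus determine $T_g,gT_1,gT_2$, and these determine $g$. There are at most $5\cdot4\cdot3$ choices for the three places.
\end{proof}

Let $W$ be the permutation representation of $G_\cF$ on the cyclic subgroups of order $M$ of $B$. After choosing a basis of the full Tate module of $B$, we have
\[
W=\C[\PP^1(\Z/M_1)]\otimes\C[\PP^1(\Z/2^n)],
\]
with $G_\cF$ acting through $\GL_2(\widehat\Z)$. We regard $\SL_2(\Z_2)$ as a direct factor of $\SL_2(\widehat\Z)$, and write $\Gamma(2^a)$ for its principal congruence subgroup of level $2^a$. This subgroup is normal in $\GL_2(\widehat\Z)$.

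\begin{lemma}\label{monodromy}
\begin{enumerate}
\item[(i)] The length of $W$ is $O(\log N)$.
\item[(ii)] $W$ is unramified at $v_T$ for every $T\in E[N]\setminus\Sigma$.
\item[(iii)] There is an absolute constant $b$ such that, if a subrepresentation of $W$ is unramified at $v_T$ for some $T\in\Sigma$, then $\Gamma(2^b)$ acts trivially on it.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\cF\kb$, the curve $B$ is isomorphic to the Legendre curve with parameter
\[
\lambda=\frac{x(P)-x(T_1)}{x(T_2)-x(T_1)},
\]
and $[\cF\kb:\kb(\lambda)]=2$. The monodromy group of the Legendre family has index $12$ in $\SL_2(\Z)$. So the image $\mathcal G$ of $G_{\cF\kb}$ has index at most $24$ in $\SL_2(\widehat\Z)$. The group $\SL_2(\Z_2)$ has only finitely many open subgroups of index at most $24$. Hence $\Gamma(2^a)\subset\mathcal G$ for an absolute constant $a\geq1$.

(i) The length of $\C[\PP^1(\Z/2^n)]$ under $\SL_2(\Z_2)$ is at most the dimension of its endomorphism algebra. This dimension is the number of orbits of the upper triangular subgroup on $\PP^1(\Z/2^n)$. The points $(z:1)$ form one orbit. On the points $(1:z)$ with $z$ even, the diagonal matrices multiply $z$ by all squares of units, which leaves at most four orbits for each valuation of $z$. So there are at most $4n+1$ orbits. The length of $W$ under $\Gamma(2^a)$, and a fortiori under $G_\cF$, is therefore at most
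\[
\#\PP^1(\Z/M_1)\cdot[\SL_2(\Z_2):\Gamma(2^a)]\cdot(4n+1)=O(\log N).
\]

(ii) At such a place, the equation \eqref{B} has good reduction.

(iii) The function $\lambda$ has simple zeros at $\pm T_1$ and a double pole at $O$, and $1-\lambda$ has simple zeros at $\pm T_2$. So $B$ has reduction of type $\mathrm I_2$ or $\mathrm I_4$ at $v_T$. Hence an inertia group above $v_T$ contains an element whose image $z\in\mathcal G$ has $2$-component $\left(\begin{smallmatrix}1&4\\0&1\end{smallmatrix}\right)$ in a suitable basis. A change of basis does not affect the groups $\Gamma(2^j)$.

The kernel of the action of $\mathcal G$ on our subrepresentation is a closed normal subgroup containing $z$. So it contains the commutator of $z$ with $\mathrm{diag}(1+2^a,(1+2^a)^{-1})\in\Gamma(2^a)$. This commutator is a non-trivial unipotent element of $\Gamma(2^a)$ that depends only on $a$. Consider the closed normal subgroup of $\Gamma(2^a)$ which it generates. Its Lie algebra is a non-zero ideal of the simple Lie algebra $\mathfrak{sl}_2(\Q_2)$. So the subgroup is open, and it contains $\Gamma(2^b)$ for some $b$ depending only on $a$.
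\end{proof}

\subsection{The main theorem on the geometric side}

\begin{theorem}\label{geometric}
Assume {\bf (H)}. For every sufficiently large power $N$ of $2$, there is an irreducible $S$-good representation $\sigma$ of $G_{k(t)}$ with
\[
m(E/k(t),\sigma)\gg\frac{N}{\log N},\qquad\dim\sigma\ll N^6 .
\]
If $M_0$ is a power of $2$ and $k(E)/k(t)$ is a tower of quadratic extensions, then the image of $\sigma$ is a $2$-group.
\end{theorem}

\begin{proof}
Put $V=(E(\Omega)/E(\kb))\otimes\C$. A cyclic subgroup $C\subset B$ of order $M$ gives a point $(B,C)\in X_0(M)(\Omega)$. For $\phi\in\Phi$, define
\[
\widetilde\phi:W\longrightarrow V,\qquad [C]\longmapsto\phi\big((B,C)-\infty\big).
\]
This map is $G_\cF$-equivariant, because $\phi$ is defined over $L\subset\cF$ and the cusp $\infty$ is rational. As $j(B)$ is not constant, $(B,C)$ is a generic point of $X_0(M)$ over $\kb$. So $\phi((B,C)-\infty)$ is constant only if $\phi=0$. Thus $\phi\mapsto\widetilde\phi$ extends to an injection $\Phi\otimes\C\to\Hom_{G_\cF}(W,V)$.

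Take $N$ so large that $n\geq b$. Put $M'=M_12^b$, which does not depend on $N$, and let $\pi:X_0(M)\to X_0(M')$ be the forgetful map. The orbits of $\Gamma(2^b)$ on $\PP^1(\Z/M)$ are the fibres of the map to $\PP^1(\Z/M')$. So the subrepresentation $W'=W^{\Gamma(2^b)}$ is spanned by the sums $\sum_{C\supset C'}[C]$, where $C'$ is cyclic of order $M'$. Modulo constant points, $\widetilde\phi$ sends such a sum to $(\phi\circ\pi^*)((B,C')-\infty)$. Hence $\widetilde\phi$ vanishes on $W'$ whenever $\phi\circ\pi^*=0$. The rank of $\Hom_{\kb}(J_0(M'),E)$ does not depend on $N$. So Proposition \ref{manymaps} gives
\[
\dim\Hom_{G_\cF}(W/W',V)\geq N/3-O(1).
\]
By Lemma \ref{monodromy}(i), some irreducible constituent $\rho$ of $W/W'$ satisfies $m(E/\cF,\rho)\gg N/\log N$.

The group $\Gamma(2^b)$ has no non-zero fixed vector in $W/W'$. By Lemma \ref{monodromy}(ii) and (iii), $\rho$ is therefore ramified at $v_T$ if and only if $T\in\Sigma$. The group $\Gal(\cF/\cF_0)$ permutes the places $v_T$ with $T\in E[N]$. So by Lemma \ref{symmetry}, the stabilizer of $\rho$ in this group has order at most $60$.

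Now apply Lemma \ref{induce}, first to $\cF/\cF_0$ and then to $\cF_0/k(t)$. We obtain an irreducible constituent $\sigma$ of $\Ind_{G_\cF}^{G_{k(t)}}\rho$ with
\[
m(E/k(t),\sigma)\geq\frac{m(E/\cF,\rho)}{60\,[\cF_0:k(t)]}\gg\frac N{\log N}.
\]
It is $S$-good by Lemma \ref{good}, and $\dim\sigma\leq[\cF:k(t)]\dim W\ll N^4\cdot N^2$.

For the last assertion, note that $\cF/\cF_0$ is a Galois $2$-extension, since $E[2]\subset E(k)$. If $M$ is a power of $2$, then so is the degree of the Galois extension $\cF(B[M])/\cF$, since $B[2]\subset B(\cF)$. Under the stated conditions, $\cF(B[M])/k(t)$ is thus a tower of quadratic extensions, and its Galois closure has $2$-power degree.
\end{proof}

\section{Passage to number fields}\label{number}

We cannot use the classical form of Hilbert's irreducibility theorem, because only finitely many $t_0\in k$ have both $t_0$ and $1-t_0$ equal to $S$-units. We specialize at roots of unity instead.

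\subsection{Basic results on roots of unity}

We need the following two results.

\begin{theorem}\label{known}
Let $k$ be a number field.
\begin{enumerate}
\item[(i)] {\rm(Dvornicich--Zannier \cite{DZ}; see also \cite[Theorem 2.1]{Za})} Let $Y\to\mathbb G_m$ be a dominant morphism of curves over $k^c$, of degree $d$. Assume that its pull-back along $s\mapsto s^e$ is geometrically irreducible for every $e\geq1$. Then for all but finitely many roots of unity $\xi$, the points of $Y$ above $\xi$ have degree $d$ over $k^c$.
\item[(ii)] {\rm(Ribet \cite{Ri2})} For an abelian variety $A$ over $k$, the torsion subgroup of $A(k^c)$ is finite.
\end{enumerate}
\end{theorem}

Put $\cT=k^c(t^{1/e}:e\geq1)$. It is a Galois extension of $k(t)$, unramified outside $t=0,\infty$.

\begin{cor}\label{hilbert}
Let $\cM/k(t)$ be a finite Galois extension, and let $\Delta$ be the image of $G_\cT$ in $\Gal(\cM/k(t))$. Then $\Delta\subset D_\zeta$ for all but finitely many roots of unity $\zeta$.
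\end{cor}

\begin{proof}
Since $\cT\cap\kb=k^c$, we have $\cM\cT\cap\kb=k_1^c$ for a number field $k_1\supset k$. Choose $e$ such that, with $s=t^{1/e}$, the field $\cM'=\cM k^c(s)$ contains $k_1$ and satisfies $\Gal(\cM'/k^c(s))=\Delta$. Then $\cM'$ is linearly disjoint from $\cT$ over $k^c(s)$, and every field between $\cM'$ and $\cM\cT$ has field of constants $k_1^c$. So Theorem \ref{known}(i), over $k_1$, applies to the cover of the $s$-line with function field $\cM'$.

It follows that for all but finitely many roots of unity $\xi$, the residue field of $\cM'$ above $s=\xi$ has degree $\#\Delta$ over $k^c$. For $\zeta=\xi^e$ and the corresponding point $y$, this says that $\delta(G_{k^c})=\Delta$. As $\Delta$ is normal, the choice of $y$ does not matter.
\end{proof}

\subsection{Comparison of the multiplicities under specialization}

\begin{theorem}\label{specialize}
Let $A$ be an abelian variety over $k$, and assume that $i\in k$ and $2\in S$. Let $\sigma$ be an irreducible $S$-good representation of $G_{k(t)}$ with $m(A/k(t),\sigma)=r>0$. Then there are irreducible representations $\tau$ of $G_k$ of arbitrarily large dimension, unramified outside $S$, with $m(A/k,\tau)\geq r$. If the image of $\sigma$ is a $2$-group, then the same can be arranged for $\tau$.
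\end{theorem}

\begin{proof}
Let $\cL$ be the fixed field of $\ker\sigma$.

\emph{Step 1: ramification at $t=1$.} If $\sigma$ were unramified at $t=1$, then $\cL\kb$ would be of the form $\kb(t^{1/e})$. This field has genus $0$, so we would have $A(\cL\kb)=A(\kb)$, contrary to $r>0$. Let $I$ be the closed subgroup generated by all the inertia groups above $t=1$. It is normal in $G_{k(t)}$ and acts non-trivially on the irreducible representation $\sigma$. Hence $\sigma^I=0$.

Let $\sigma^-$ be the pull-back of $\sigma$ along $t\mapsto-t$. It is unramified at $t=1$, so $I$ acts trivially on it. Since $I\subset G_\cT$, we get
\begin{equation}\label{disjoint}
\Hom_{G_\cT}(\sigma^-,\sigma)=0 .
\end{equation}

\emph{Step 2: choice of a prime $q$.} Let $\Lambda\subset A(\cL)$ be a torsion free, Galois stable subgroup such that $\Lambda\otimes\Q$ is a complement to the constant points in $A(\cL)\otimes\Q$. Then $\sigma$ has multiplicity $r$ in $\Lambda\otimes\C$. We claim that for every sufficiently large prime $q$,
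\begin{equation}\label{saturated}
q^{-1}\Lambda\cap A(\cL\cT)=\Lambda .
\end{equation}
The field $\cL\cT\cap\kb$ is finite over $k^c$, so $A(\cL\cT)[q]=0$ for large $q$ by Theorem \ref{known}(ii). Also $\Lambda$ embeds in the finitely generated group $A(\cL\kb)/A(\kb)$, so $\Lambda\cap qA(\cL\kb)=q\Lambda$ for large $q$. Take $q>[\cL:k(t)]$ with these two properties.

Let $P'\in q^{-1}\Lambda\cap A(\cL\cT)$. The extension $\cL\kb(P')/\cL\kb$ is everywhere unramified and abelian, with Galois group killed by $q$. It lies in the procyclic extension $\cL\cT\kb$ of $\cL\kb$. The only subextension of degree $q$ of the latter is $\cL\kb(t^{1/q})$, which is ramified above $t=0$. So $P'\in A(\cL\kb)$. Then $qP'=qP''$ for some $P''\in\Lambda$, and $P'-P''\in A(\cL\cT)[q]=0$. This proves \eqref{saturated}.

\emph{Step 3: specialization.} Let $\cM/k(t)$ be a finite Galois extension through which $\sigma$ and $\sigma^-$ factor and over which $q^{-1}\Lambda$ is defined. Let $\zeta$ be a root of unity of order $2^j$. By Corollary \ref{hilbert}, if $j$ is large, then $D_\zeta$ contains the image of $G_\cT$. So a point of $A(\cM)$ fixed by $D_\zeta\cap\Gal(\cM/\cL)$ lies in $A(\cL\cT)$. By \eqref{saturated} and Lemma \ref{neron}, specialization at $\zeta$ is injective on $\Lambda$.

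Hence $\sigma_\zeta^{\oplus r}$ embeds in $A(\kb)\otimes\C$. Choose an irreducible constituent $\rho$ of $\sigma_\zeta$. Then $m(A/k(\zeta),\rho)\geq r$. Moreover $\rho$ is unramified outside $S$, because $\zeta$ and $1-\zeta$ are units away from $2$.

\emph{Step 4: return to $k$.} As $i\in k$, the group $\Gal(k(\zeta)/k)$ is a cyclic $2$-group. For large $j$ it is non-trivial, and its element $g$ of order $2$ sends $\zeta$ to $-\zeta$. Since $\sigma$ is a local system on a curve over $k$, we have
\[
{}^g(\sigma_\zeta)\cong\sigma_{-\zeta}\cong(\sigma^-)_\zeta .
\]
By \eqref{disjoint} and the choice of $\zeta$, the representations $(\sigma^-)_\zeta$ and $\sigma_\zeta$ have no constituent in common. So ${}^g\rho\not\cong\rho$, and the stabilizer of $\rho$ in $\Gal(k(\zeta)/k)$ is trivial.

By Lemma \ref{induce}, $\tau=\Ind_{G_{k(\zeta)}}^{G_k}\rho$ is irreducible and $m(A/k,\tau)\geq r$. It is unramified outside $S$, and $\dim\tau\geq[k(\zeta):k]$ tends to infinity with $j$. If the image of $\sigma$ is a $2$-group, then so are the images of $\rho$ and $\tau$.
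\end{proof}

\subsection{The main theorem}\label{mainsub}

\begin{theorem}\label{main}
Let $E_0$ be an elliptic curve over a number field $k_0$, with complex multiplication over $\overline{k}_0$. There is a finite set $S$ such that, for every $r$, there are irreducible representations $\sigma$ of $G_{k_0}$ of arbitrarily large dimension, unramified outside $S$, with
\[
s_p(E_0/k_0,\sigma)\geq m(E_0/k_0,\sigma)\geq r\qquad\text{for all primes }p.
\]
\end{theorem}

\begin{proof}
Choose $k,E,S,t$ as in Lemma \ref{arrange}, with $k/k_0$ unramified outside $S$. These choices do not depend on $r$. By Theorem \ref{geometric}, there is an irreducible $S$-good representation of $G_{k(t)}$ with multiplicity at least $r[k:k_0]$. Theorem \ref{specialize} then gives irreducible representations $\tau$ of $G_k$ of arbitrarily large dimension, unramified outside $S$, with
\[
m(E_0/k,\tau)=m(E/k,\tau)\geq r[k:k_0].
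\]
By Lemma \ref{induce}, $\Ind_{G_k}^{G_{k_0}}\tau$ has an irreducible constituent $\sigma$ with $m(E_0/k_0,\sigma)\geq r$ and $\dim\sigma\geq\dim\tau$. It is unramified outside $S$. The assertion on Selmer groups is \eqref{selmer}.
\end{proof}

\begin{remark}
The same proof applies to any abelian variety that has an elliptic curve with complex multiplication as an isogeny factor over $\overline{\Q}$.
\end{remark}

\subsection{Examples}\label{examples}

\begin{example}\label{ex32}
Let $E$ be the curve $y^2=x^3-x$, of conductor $32$. Take $k=K=\Q(i)$ and let $\psi$ be the Hecke character of $E$, so that $M_0=32$. Put $t=x^2$. Then $k(E)$ is obtained from $k(t)$ by adjoining a square root $x$ of the unit $t$, and then a square root of the unit $x(t-1)$. So {\bf (H)} holds with $S=\{2\}$, and the last assertions of Theorems \ref{geometric} and \ref{specialize} apply. Thus Theorem \ref{main} holds for $E/\Q$ with $S=\{2\}$, and with representations whose images are $2$-groups.
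\end{example}

\begin{example}
Let $E$ be the curve $y^2=x^3+1$, of conductor $36$. Take $k=\Q(\mu_{12})$, let $\psi$ be the Hecke character of $E$ and put $t=-x^3$. Then $y^2=1-t$, and {\bf (H)} holds with $S=\{2,3\}$. So Theorem \ref{main} holds for $E/\Q$ with this set $S$.
\end{example}

Theorem \ref{specialize} gives no bound on $\dim\tau$. In Example \ref{ex32}, however, all the Galois groups are $2$-groups. A Frattini argument, as in \cite[\S10.6]{Se}, then shows that a single value of $t$ works for every $N$.

\begin{theorem}\label{power}
Let $E$ be the curve $y^2=x^3-x$. Let $\mathcal R$ be the set of irreducible representations of $G_\Q$ that are unramified outside $\{2,5\}$ and whose image is a $2$-group. Then $m(E/\Q,\sigma)\leq6\dim\sigma$ for every $\sigma\in\mathcal R$. There is a constant $c>0$ such that
\[
m(E/\Q,\sigma)\geq c\,\frac{(\dim\sigma)^{1/6}}{\log\dim\sigma}
\]
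for representations $\sigma\in\mathcal R$ of arbitrarily large dimension.
\end{theorem}

\begin{proof}
Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $\{2,5\}$. By Kummer theory, $m(E/\Q,\sigma)\leq\dim\HH^1(G,V_2E\otimes\sigma^\vee)$. This is at most the dimension of $\HH^1$ of the reduction of a stable lattice in $V_2E\otimes\sigma^\vee$. The group $G$ acts on that reduction through a $2$-group, so it has $2\dim\sigma$ composition factors, all trivial. Since $\HH^1(G,\mathbb F_2)$ has dimension $3$, we get the upper bound.

For the lower bound, keep the notation of Example \ref{ex32}, so that $k=\Q(i)$ and $S=\{2\}$. Let $\sigma_N$ be the representation of $G_{k(t)}$ given by Theorem \ref{geometric}, and let $\cL$ be the fixed field of its kernel. Put $\Lambda=E(\cL)$ and $\cM=\cL(2^{-1}\Lambda)$. As $E[2]\subset E(k)$, the extension $\cM/k(t)$ is Galois of $2$-power degree.

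We check that $\cM$ is $S$-good. The integral closure $R$ of $R_S$ in $\cL$ is smooth over $\Z[i,1/2]$. An abelian scheme over $\Z[i,1/2]$ is the N\'eron model of its generic fibre \cite[\S1.2, Proposition 8]{BLR}, so every point of $\Lambda$ extends to a section over $R$. Dividing such a section by $2$ gives a finite \'etale extension of $R$, as required.

The ring $R_S$ is a unique factorization domain containing $1/2$, and its unit group is generated by $i$, $1+i$, $t$ and $1-t$. So every quadratic subextension of $\cM/k(t)$ is generated by the square root of a product of some of these four elements. Take
\[
t_0=\frac{2+i}4,\qquad 1-t_0=\frac{2-i}4 .
\]
The numbers $i,\ 1+i,\ t_0,\ 1-t_0$ are independent in $k^\times/k^{\times2}$. Hence $D_{t_0}$ lies in no subgroup of index $2$ of the $2$-group $\Gal(\cM/k(t))$, and so it is the whole group.

It follows that $(\sigma_N)_{t_0}$ is an irreducible representation of $G_k$. It is unramified outside $\{2,5\}$. By Lemma \ref{neron} with $q=2$, specialization at $t_0$ is injective on $\Lambda$, so $m(E/k,(\sigma_N)_{t_0})\gg N/\log N$. Lemma \ref{induce} for $k/\Q$ now gives $\sigma\in\mathcal R$ with
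\[
m(E/\Q,\sigma)\gg N/\log N,\qquad\dim\sigma\ll N^6 .
\]
By the upper bound, $\dim\sigma$ tends to infinity with $N$. Since $X^{1/6}/\log X$ is increasing for large $X$, the theorem follows.
\end{proof}

\begin{remark}\label{Lfun}
Irreducible representations of $2$-groups are monomial. So for the representations $\sigma$ of Example \ref{ex32}, $L(E/\Q,\sigma,s)$ is a product of at most two Hecke $L$-functions. It is entire, and its conductor is a power of $2$. The representation $V_2E\otimes\sigma=\Ind_{G_K}^{G_\Q}(\psi_2\otimes\sigma|_{G_K})$ has at most two irreducible constituents. Nevertheless, by Theorem \ref{main}, the Birch and Swinnerton-Dyer conjecture for Artin twists predicts that these $L$-functions vanish at $s=1$ to unbounded order.
\end{remark}

\section{Arbitrary abelian varieties}\label{abvar}

Theorem \ref{specialize} holds for every abelian variety, but we have no substitute for Proposition \ref{manymaps}. We use instead a curve that depends on $r$, and this is why $S$ will depend on $r$. To control the induced representation, we need Mochizuki's refinement of Belyi's theorem \cite[Theorem 2.5]{Mo}, in the following case. If $Z\subset\mathbb A^1(\overline{\Q})$ is finite and $G_\Q$-stable, then there is a map $\beta_1:\PP^1\to\PP^1$ over $\Q$, unramified outside $\{0,1,\infty\}$, such that
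\begin{equation}\label{noncritical}
\beta_1(Z)\subset\{0,1,\infty\},\qquad\beta_1(\infty)\notin\{0,1,\infty\}.
\end{equation}

\begin{lemma}\label{standard}
Let $A\neq0$ be an abelian variety over $k$ and let $r\geq1$. There is an irreducible representation $\rho$ of the absolute Galois group of a rational function field $k(u)$, ramified at $u=\infty$, with $m(A/k(u),\rho)\geq2r$.
\end{lemma}

\begin{proof}
Cut $A^{2r}$ by general hypersurfaces of large degree through the origin. This gives a smooth, geometrically connected curve $C/k$ with a rational point $P_0$, whose Jacobian maps onto $A^{2r}$ \cite[proof of Theorem 10.1]{Mi}. Let $g\geq1$ be its genus, and choose a prime $\ell>84g+1$. By the Riemann--Roch theorem, there is $u\in k(C)$ with polar divisor $\ell P_0$. Write $\Ind_{G_{k(C)}}^{G_{k(u)}}1=1\oplus\rho$. Then $\rho$ is ramified at $u=\infty$. As $A(k(u))=A(k)$, we have
\[
m(A/k(u),\rho)=\mathrm{rank}\,\Hom_k(\mathrm{Jac}\,C,A)\geq2r .
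\]

By Burnside's theorem on permutation groups of prime degree, the geometric monodromy group of $u$ is either doubly transitive or contained in the affine group of $\mathbb F_\ell$. In the second case, each non-trivial local monodromy is an $\ell$-cycle, or has one fixed point and $(\ell-1)/e_j$ cycles of length $e_j$. Put $e_j=\infty$ for the $\ell$-cycles. The Riemann--Hurwitz formula then reads
\[
\frac{2g}{\ell-1}=-2+\sum_j\Big(1-\frac1{e_j}\Big).
\]
The right hand side is at least $1/42$ whenever it is positive, and this contradicts the choice of $\ell$. So the group is doubly transitive, and $\rho$ is irreducible.
\end{proof}

\begin{theorem}\label{general}
Let $A\neq0$ be an abelian variety over a number field $k$ and let $r\geq1$. There is a finite set $S$ such that $G_k$ has irreducible representations $\sigma$ of arbitrarily large dimension, unramified outside $S$, with $m(A/k,\sigma)\geq r$.
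\end{theorem}

\begin{proof}
By Lemma \ref{induce}, after doubling $r$ we may assume that $i\in k$. Take $\rho$ as in Lemma \ref{standard}. Let $Z$ be a finite $G_\Q$-stable set containing its branch points other than $\infty$, and choose $\beta_1$ as in \eqref{noncritical}. The number $z_0=\beta_1(\infty)$ is rational. After permuting $0,1,\infty$, we may assume that $z_0=a/(a+b)$ with positive integers $a,b$. Put
\[
\beta_2(z)=\frac{z^a(1-z)^b}{z_0^a(1-z_0)^b},\qquad\beta=\beta_2\circ\beta_1,\qquad t=\beta(u).
\]
The only critical point of $\beta_2$ outside $\{0,1,\infty\}$ is $z_0$, and it has ramification index $2$. So $\beta$ is unramified outside $\{0,1,\infty\}$, and $\beta(Z)\subset\{0,\infty\}$. All the ramification indices of $\beta$ above $t=1$ are $1$ or $2$, and the point $u=\infty$ lies above $t=1$ with index $2$. It is the only point above $t=1$ at which $\rho$ is ramified.

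Let $\cF''$ be the Galois closure of $k(u)/k(t)$, and let $w$ be a place of $\cF''$ above $u=\infty$. The ramification index of $w$ over $t=1$ is $2$, so $w$ is unramified over $k(u)$. Hence some irreducible constituent $\theta$ of $\rho|_{G_{\cF''}}$ is ramified at $w$.

Suppose that $\theta$ occurs in the restriction of ${}^g\rho$, which is a representation of $G_{k(gu)}$. Then ${}^g\rho$ is ramified at the place of $k(gu)$ below $w$. That place lies above $t=1$, so $gu$ has a pole at $w$. Now the conjugates $gu$ are the solutions $U$ of $\beta(U)=t$. At $w$ they reduce to the points of $\beta^{-1}(1)$, counted with multiplicity. So exactly two of them have a pole at $w$, and $h\leq2$ in Lemma \ref{induce}.

Therefore $\Ind_{G_{k(u)}}^{G_{k(t)}}\rho$ has an irreducible constituent of multiplicity at least $r$. This constituent is unramified outside $t=0,1,\infty$, so it is $S$-good for some $S$ containing $2$. Theorem \ref{specialize} completes the proof.
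\end{proof}

\end{document}
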